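\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pen}{\mathrm{Pen}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Philosopher Inequalities Without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online welfare maximization when the players' valuations are \emph{arbitrarily correlated}. The algorithm can simulate the future from any history and evaluate valuations, and it competes with the optimal online policy, the philosopher. No constant-factor prophet inequality holds in this setting. We show that the complexity of obtaining a constant-factor philosopher inequality on instances of size $N$ is $N^{\Theta(\log^* N)}$, where $\log^*$ is the iterated logarithm.

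\smallskip
In time $N^{O(\log^* N)+\poly(1/\eps)}$, we obtain a $(1-\eps)$-approximation for divisible items with concave diminishing-returns valuations, and a $(1-1/e-\eps)$-approximation for indivisible items with submodular valuations. The second ratio cannot be improved even offline. Both algorithms rest on a pricing pass that turns a dual bound that is loose by a factor $\alpha$ into one that is loose by a factor polylogarithmic in $\alpha$.

\smallskip
We also prove that the $\log^* N$ in the exponent is necessary. In both settings, every constant-factor approximation makes $N^{\Omega(\log^* N)}$ oracle calls. Polynomial time suffices for a ratio of $1/\log\log\cdots\log N$ with any fixed number of logarithms, but not for a constant ratio.
\end{abstract}

\section{Introduction}

In online welfare maximization, a seller holds $m$ items and faces $n$ players who arrive in sequence. Player $i$ reveals a random valuation $V_i$ and at once receives a bundle of what is left. The seller knows the distribution and wants to maximize the expected sum of values. A policy is compared either with the best allocation in hindsight, the \emph{prophet}, or with the best online policy of unbounded computational power, the \emph{philosopher}.

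Much is known when the valuations are independent. For submodular players and indivisible items, posted prices earn half of the prophet's welfare \cite{FGL15}, and Sun, Tang, and Wang \cite{STW26} obtain $1/2+\Omega(1)$ of the philosopher's. For divisible items and concave valuations with diminishing returns, Oliveira, Singh, and Singla \cite{OSS26} obtain $2/3$ of the philosopher's welfare. Both philosopher inequalities round a relaxation whose key constraint says that a player's valuation is independent of the remaining supply.

However, demand for computing time, bandwidth, or energy is rarely independent over time. With general correlations that constraint is false. The prophet is of no help either, since already for one item it can earn almost $n$ times as much as any online policy \cite{HK83}. The philosopher remains a meaningful benchmark, but its dynamic program now ranges over all histories as well as all supply vectors. This leads to the following question:
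\begin{quote}
How well can the optimal online allocation be approximated with no assumption on the correlations, and how much computation does this take?
\end{quote}

\subsection{Our Contribution and Techniques}

We answer both parts of the question in the simulator model, where the algorithm can sample a continuation of any history and can make value queries. The \emph{size} $N$ of an instance bounds $n$, $m$, and the ratio of the largest possible value to the philosopher's welfare. The last of these can be dropped for explicitly given hidden Markov models (see Section~\ref{sec:model}). We write $\log^{(d)}$ for the $d$-fold iterate of $\log=\log_2$, and $\log^* N$ for the least $d$ with $\log^{(d)}N\le1$.

Our first two results show that, in almost polynomial time, one can match the ratios that are achievable for a single known valuation profile.

\begin{theorem}\label{thm:div}
For divisible items and arbitrarily correlated monotone concave DR-submodular valuations, there is a randomized $(1-\eps)$-approximation to the philosopher benchmark that runs in time $N^{O(\log^* N)+\poly(1/\eps)}$.
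\end{theorem}

\begin{theorem}\label{thm:indiv}
For indivisible items and arbitrarily correlated monotone submodular valuations, there is a randomized $(1-1/e-\eps)$-approximation to the philosopher benchmark that runs in time $N^{O(\log^* N)+\poly(1/\eps)}$.
\end{theorem}

Beating $1-1/e$ by a constant takes exponentially many value queries even when the valuations are deterministic \cite{MSV08}. To our knowledge, no constant-factor approximation was known in quasi-polynomial time in either setting. For independent valuations, the two theorems improve on the ratios of \cite{OSS26} and \cite{STW26}, at the price of a slightly superpolynomial running time. The proofs have three parts.

\medskip\noindent\textbf{(1) A pass at scenario-dependent prices.}
We let the price of an item depend on the entire scenario. A player faces the conditional expectation of this price, multiplied by an exponential in the amount sold so far. One \emph{pass} serves all players in order and outputs new prices. Estimating the conditional expectations requires running the earlier passes on polynomially many simulated futures. Hence the number of passes appears in the exponent of the running time, and the task is to keep it small.

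\medskip\noindent\textbf{(2) Bootstrapping the prices.}
Suppose that our prices bound all marginal values, but total $\alpha$ times the optimum. We divide them by $8\alpha$ and run a pass in which they rise steeply. Demand stops once a price returns to its old level, so the pass uses little supply in \emph{every} scenario. It is therefore a feasible policy, and its revenue is at most the optimum. This forces the new prices to total only $O(\eps^{-1}\log^2\alpha)$ times the optimum. After $O(\log^* N)$ passes the factor depends on $\eps$ alone.

\medskip\noindent\textbf{(3) From prices to allocations.}
Starting from these prices, we run $\poly(1/\eps)$ further passes and lower all prices slightly between them. A telescoping sum shows that the welfare exceeds its target by enough to pay for any violation of the supply constraints.

\medskip
Our third result shows that the running time has the right form.

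\begin{theorem}\label{thm:hard}
Let $d\ge4$ and $N$ be such that $G:=\lfloor\log^{(2d+1)}N\rfloor\ge\max\{d^2,2^{10}\}$. In the settings of both Theorem~\ref{thm:div} and Theorem~\ref{thm:indiv}, every randomized algorithm that makes at most $N^{d/4}$ oracle calls has ratio at most $16d/G$ on some instance of size $N$. In particular, every constant-factor approximation needs $N^{\Omega(\log^* N)}$ oracle calls.
\end{theorem}

In the hard instance, each player has a chain of $d$ nested hidden sets of items, and a good policy must find the innermost one. A player's $(\ell+1)$-st set can be found only after finding the $\ell$-th sets of many later players, in futures that branch off right after that player. Each level thus multiplies the number of calls by $N^{\Omega(1)}$.

The same tools give two further guarantees. For every fixed $d$, time $N^{O(d)}$ suffices for the ratio $\Omega(1/\log^{(d)}N)$ (Proposition~\ref{prop:poly}), which matches Theorem~\ref{thm:hard} up to a constant factor in $d$. For monotone concave valuations without diminishing returns, we get the ratio $1-\eps$ in quasi-polynomial time (Proposition~\ref{prop:concave}).

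\subsection{Related Work}

\emph{Philosopher inequalities:}
The benchmark was studied for online matching in \cite{PPSW21,BDPSW25}, for submodular players in \cite{STW26}, and for divisible items in \cite{OSS26}, all with independent arrivals. Closest to our upper bounds is the work of AmaniHamedani et al.\ \cite{AAIKS26} on Bayesian optimal stopping, a single-item problem. They give an approximation scheme with $\log^*$ in the exponent, using repeated improvement of a policy and sampled dual martingales. Our bootstrapping can be seen as a multi-item counterpart of their scheme. Our lower bound needs many items and oracle access, so it does not apply to their problem.

\medskip\noindent
\emph{Correlated arrivals and simulation:}
Prophet inequalities survive under limited forms of correlation \cite{ISW20,LPS24}. For general processes, classical sampling methods take time exponential in the number of stages \cite{KMN02,SS12}. Chen and Goldberg \cite{CG18} avoid this for optimal stopping by nesting conditional expectations to bounded depth. Cetin, Chen, and Goldberg \cite{CCG25} and Zhang and Jaillet \cite{ZJ25} evaluate gradient methods recursively along sampled paths, as we do in Section~\ref{sec:sampling}. The general guarantees in these three works are additive. For instance, \cite{CCG25} loses $\eps n$ on normalized packing problems with sparse columns.

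\medskip\noindent
\emph{Pricing and submodular optimization:}
Our certificates are a form of martingale duality \cite{Rog02,HK04}. Exponential prices are standard in online allocation \cite{BGN03}, and the recurrence giving $1-1/e$ is that of continuous greedy \cite{Von08,BV14}. The lower bound hides a sparse random set from value queries as in \cite{GHIM09,SF11}, and uses layers that must be found in order as in \cite{BS18}.

\section{Model and Price Certificates}\label{sec:model}

\subsection{Model}

There are $m$ items of unit supply and $n$ players. The randomness is given by a \emph{scenario tree}, a finite rooted tree of depth $n$ with a distribution over the children of each internal node. A node of depth $i$ represents everything that is known when player $i$ arrives. This includes $V_i$ and possibly other signals. A \emph{scenario} is a root-to-leaf path, and $\E_i$ denotes expectation conditioned on its node of depth $i$.

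\medskip\noindent\textbf{Benchmark.}
An \emph{allocation} $x$ assigns a vector $x_i\in\R_+^m$ to each node of depth $i$, for every $i\in[n]$. Its \emph{load} on item $j$, which depends on the scenario, and its \emph{welfare} are
\[
\textstyle L_j(x):=\sum_i x_{ij},\qquad F(x):=\E\big[\sum_i V_i(x_i)\big].
\]
It is \emph{feasible} if all loads are at most $1$ in every scenario. The philosopher benchmark $\OPT$ is the supremum of $F$ over feasible allocations. For indivisible items we also require $x_i\in\{0,1\}^m$. A randomized policy is a mixture of feasible allocations, so it earns at most $\OPT$.

\medskip\noindent\textbf{Valuations.}
All valuations are monotone with $V(0)=0$. A valuation is \emph{DR-submodular} if $V(x+z)-V(x)\ge V(y+z)-V(y)$ whenever $x\le y$ and $z\ge0$. It is then concave along nonnegative directions, so $V(sx)\ge sV(x)$ for $s\in[0,1]$. We extend valuations from $[0,1]^m$ to $\R_+^m$ by truncating coordinates at $1$. This preserves monotonicity, concavity, and DR-submodularity. We do not assume differentiability.

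\medskip\noindent\textbf{Computational model.}
Nodes have names of polynomial length. The algorithm knows the name of the root and is told the name of the current node at each arrival. Given a name, the \emph{sampling oracle} returns a random child of that node, and the \emph{value oracle} evaluates the node's valuation at a given bundle. Oracle calls and real arithmetic, including exponentials, have unit cost. An instance has \emph{size} $N\ge2$, an integer known to the algorithm, if
\[
n,m\le N,\qquad V_i(\one)\le1\ \text{at every node},\qquad \OPT\ge1/N .
\]

Some bound of this kind is needed, because sampling cannot detect very rare events. For explicit models it is without loss of generality. Let $W=\sum_iV_i(\one)$, reweight each scenario by $W/\E[W]$, and replace $V_i$ by $V_i/\E_i[W]$. The welfare of every policy is divided by $\E[W]$, and all values become at most $1$. Giving everything to the best single player shows that the new optimum is at least $1/n$. For an explicit hidden Markov model, such as a mixture of product distributions, the new oracles can be implemented by dynamic programming.

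\subsection{Price Certificates}

In the upper bounds we assume that $1/\eps$ is a sufficiently large integer. We prove the ratios with $O(\eps)$ in place of $\eps$. Let
\[
h:=(\eps/N)^6,\qquad \partial_jV(x):=\big(V(x+he_j)-V(x)\big)/h .
\]
For an allocation $x$, let $x^+$ be the allocation $x_i^+=x_i+h\one$. This adds $nh\le\eps$ to each load.

A \emph{price function} $w$ assigns a positive vector $(w_j)_{j\in[m]}$ to each scenario. Its \emph{total} is $\Phi(w):=\E[\sum_jw_j]$. We repeatedly use that
\begin{equation}\label{eq:tower}
\E\big[Y\cdot\E_i[w_j]\big]=\E[Y\cdot w_j]\qquad\text{if $Y$ is determined by the node of depth $i$.}
\end{equation}

\begin{definition}[Certificate]
An allocation $x$ and a price function $w$ form a \emph{certificate} if $\partial_jV_i(x_i)\le\E_i[w_j]$ for all $i,j$ and all nodes of depth $i$.
\end{definition}

Let $(x,w)$ be a certificate for DR-submodular valuations. Diminishing returns and concavity along $e_j$ give
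\begin{equation}\label{eq:lip}
V_i(u+te_j)-V_i(u)\le t\,\E_i[w_j]\qquad\text{for all }u\ge x_i^+\text{ and }t\ge0 .
\end{equation}
So a certificate bounds both the benchmark and the cost of restoring feasibility.

\begin{lemma}\label{lem:dual}
For DR-submodular valuations, every certificate satisfies $\OPT\le F(x)+(1+\eps)\Phi(w)$.
\end{lemma}
\begin{proof}
Let $x^*$ be feasible. Diminishing returns gives $V_i(x_i^+)\le V_i(x_i)+h\sum_j\partial_jV_i(x_i)$. By \eqref{eq:lip},
\[
\textstyle V_i(x_i^*)\le V_i(x_i^++x_i^*)\le V_i(x_i)+\sum_j(h+x^*_{ij})\,\E_i[w_j].
\]
Sum over $i$, take expectations using \eqref{eq:tower}, and note that $\sum_i(h+x^*_{ij})\le1+\eps$.
\end{proof}

For $\beta>0$, a price function $w$, and an allocation $y$, define the penalty
\[
\Pen(y):=\frac1{2\beta}\,\E\Big[\sum_jw_j\,e^{\beta(L_j(y)-1-4\eps)}\Big].
\]

\begin{lemma}[Trimming Lemma]\label{lem:trim}
Let $(x,w)$ be a certificate for DR-submodular valuations in which all loads of $x$ are at most $\eps$. Any allocation $y$ can be converted online into a feasible allocation of welfare at least $\big(F(x^++y)-\Pen(y)\big)/(1+6\eps)$.
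\end{lemma}
\begin{proof}
Let $y'$ follow $y$ on each item until the load reaches $1+4\eps$, and allocate none of that item afterwards. By \eqref{eq:lip}, \eqref{eq:tower}, and $e^u\ge2\max\{u,0\}$,
\[
F(x^++y)-F(x^++y')\le\E\Big[\sum_jw_j\max\{L_j(y)-1-4\eps,\,0\}\Big]\le\Pen(y).
\]
The allocation $(x^++y')/(1+6\eps)$ is feasible, and its welfare is at least $F(x^++y')/(1+6\eps)$.
\end{proof}

\section{Philosopher Inequalities}\label{sec:upper}

We first describe the algorithms as if they were run on the whole scenario tree, allowing for small estimation errors. Section~\ref{sec:sampling} then computes their decisions along the realized scenario and bounds the running time. Valuations are DR-submodular unless stated otherwise.

\subsection{The Greedy Pass}

Algorithm~\ref{alg:greedy} compares marginal values with prices. The comparison may be approximate. An item offered at price $\pi$ must be \emph{demanded} if its marginal value $\partial_jV_i(x'_i)$ exceeds $\pi$, and must not be demanded if this value is below $(1-\eps)\pi$. In between either answer is allowed, provided it is determined by the current node and the steps taken so far.

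\begin{algorithm}[ht]
\caption{Greedy-Pass$(x,p,\beta)$}\label{alg:greedy}
\DontPrintSemicolon
Start with $\ell_j\gets0$ for all $j\in[m]$.\;
\For{each arriving player $i$}{
$x_i'\gets x_i$\;
\While{some item $j$ is demanded at price $\E_i[p_j]\,e^{\beta\ell_j}$}{
increase $x'_{ij}$ and $\ell_j$ by $h$\;
}}
Output the allocation $x'$ and the price function $q_j:=p_j\,e^{\beta L_j(x'-x)}$.\;
\end{algorithm}

Marginal values vanish once $x'_{ij}\ge1$, so each player takes at most $m/h$ steps.

\begin{lemma}[Pass Lemma]\label{lem:pass}
If $\beta h\le\eps$, then the output $(x',q)$ is a certificate, and
\[
F(x')-F(x)\ge\frac{1-2\eps}{\beta}\big(\Phi(q)-\Phi(p)\big).
\]
\end{lemma}
\begin{proof}
When player $i$ leaves, we have $\partial_jV_i(x'_i)\le\E_i[p_j]e^{\beta\ell_j}$ for all $j$. This is at most $\E_i[q_j]$, because $\ell_j$ only grows afterwards. A step on item $j$ raises $V_i$ by at least
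\[
(1-\eps)\,h\,\E_i[p_j]\,e^{\beta\ell_j}\ \ge\ \frac{1-2\eps}{\beta}\,\E_i[p_j]\big(e^{\beta(\ell_j+h)}-e^{\beta\ell_j}\big).
\]
Sum over all steps and take expectations. By \eqref{eq:tower} we may replace $\E_i[p_j]$ by $p_j$, and then the sum for item $j$ telescopes to $q_j-p_j$.
\end{proof}

\subsection{Bootstrapping the Prices}

\begin{lemma}[Bootstrapping Lemma]\label{lem:boot}
A sequence of $O(\log^*(N/\eps))$ greedy passes produces a certificate $(x,w)$ in which all loads of $x$ are at most $\eps$ and $\Phi(w)\le\eps^{-4}\,\OPT$.
\end{lemma}
\begin{proof}
Let $\alpha_0=N^2/h$. As long as $\alpha_r>\eps^{-4}$, define
\[
\beta_r:=\eps^{-1}\ln^2(8\alpha_r),\qquad\alpha_{r+1}:=3\beta_r .
\]
If $\ln(8\alpha_r)\ge1/\eps$ then $\alpha_{r+1}\le3\ln^3(8\alpha_r)$, and otherwise $\alpha_{r+1}\le3\eps^{-3}\le\eps^{-4}$. So the sequence ends after $O(\log^*\alpha_0)$ steps. Since $1/\eps<\alpha_r^{1/4}$ and $\eps$ is small, we also have $8\alpha_{r+1}\le\sqrt{8\alpha_r}$. Thus $\ln(8\alpha_r)$ at least halves in each step, which gives $\beta_rh\le\beta_0h\le\eps$ and
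\begin{equation}\label{eq:loads}
\sum_{r:\,\alpha_r>\eps^{-4}}\frac{2\eps}{\ln(8\alpha_r)}\le\frac{4\eps}{\ln(8\eps^{-4})}\le\eps .
\end{equation}

We maintain a certificate $(x,w)$ with $\Phi(w)\le\alpha_r\OPT$ after $r$ passes. Initially we take $x=0$ and $w_j=1/h$. For the next pass, let
\[
(x',q)=\text{Greedy-Pass}\big(x,\ w/(8\alpha_r),\ \beta_r\big).
\]
Whenever player $i$ takes a step on item $j$,
\[
(1-\eps)\,\frac{\E_i[w_j]}{8\alpha_r}\,e^{\beta_r\ell_j}\le\partial_jV_i(x'_i)\le\partial_jV_i(x_i)\le\E_i[w_j].
\]
Accounting for the last step, we get in every scenario
\begin{equation}\label{eq:growth}
e^{\beta_rL_j(x'-x)}\le24\alpha_r\le(8\alpha_r)^2 .
\end{equation}
Hence the pass adds at most $2\eps/\ln(8\alpha_r)$ to each load, and by \eqref{eq:loads} all loads of $x'$ are at most $\eps$. In particular $x'$ is feasible, so $F(x')\le\OPT$. By Lemma~\ref{lem:pass}, $(x',q)$ is a certificate with
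\begin{equation}\label{eq:newtotal}
\Phi(q)\le\OPT/8+2\beta_rF(x')\le\alpha_{r+1}\OPT .
\end{equation}
This completes the induction.
\end{proof}

Stopping early gives a polynomial-time guarantee.

\begin{proposition}\label{prop:poly}
For every fixed $d$, in the settings of both Theorem~\ref{thm:div} and Theorem~\ref{thm:indiv}, there is an $\Omega(1/\log^{(d)}N)$-approximation that runs in time $N^{O(d)}$.
\end{proposition}
\begin{proof}
Fix a small constant $\eps$, let $N$ be large, and run the passes $r=0,\dots,d$ above. The last allocation $x'$ is feasible. Lemma~\ref{lem:dual} and the first inequality of \eqref{eq:newtotal} give $F(x')\ge\OPT/(4\beta_d)$, where $\beta_d=O\big((\log^{(d+1)}N)^2\big)$. For indivisible items, round as in Section~\ref{sec:indiv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:div}}\label{sec:div}

With concave valuations, a player can optimize over all bundles at once. Fix a base allocation $x$. A \emph{concave pass} at prices $p$ starts with $\ell=0$. At player $i$ it takes estimates $\hat p_j$ with $(1-\eps)\E_i[p_j]\le\hat p_j\le\E_i[p_j]$. It then chooses $y_i\in[0,1]^m$ to maximize, within an additive error of $\eps/N^2$, the concave function
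\[
V_i(x_i^++y_i)-C_i(y_i),\qquad\text{where}\quad C_i(y_i):=\frac1\eps\sum_j\hat p_j\big(e^{\eps(\ell_j+y_{ij})}-e^{\eps\ell_j}\big).
\]
It adds $y_i$ to $\ell$ and moves on. The output is $y$ together with $q_j:=p_je^{\eps L_j(y)}$.

\begin{lemma}\label{lem:concave}
Let the valuations be monotone and concave, but not necessarily DR-submodular. Let $\beta=\eps T$ for an integer $T$, and suppose that $\Phi(w)\le\eps\beta\,\OPT$. Then $T$ concave passes produce an allocation $\bar y$ with $F(x^++\bar y)-\Pen(\bar y)\ge(1-2\eps)\OPT$.
\end{lemma}
\begin{proof}
Consider one pass. Telescoping as in Lemma~\ref{lem:pass} gives
\[
\textstyle\E\big[\sum_iC_i(y_i)\big]\ge\frac{1-\eps}{\eps}\big(\Phi(q)-\Phi(p)\big).
\]
For a feasible $x^*$, the bound $e^u-1\le(1+\eps)u$ on $[0,\eps]$ gives $C_i(x^*_i)\le(1+\eps)\sum_jx^*_{ij}\E_i[q_j]$. Hence $\E[\sum_iC_i(x_i^*)]\le(1+\eps)\Phi(q)$. Player $i$ could have chosen $x_i^*$, and the optimization errors sum to at most $\eps/N\le\eps\OPT$. Therefore
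\begin{equation}\label{eq:onepass}
F(x^++y)\ge(1-\eps)\OPT+\frac{1-\eps}{\eps}\big(\sigma\,\Phi(q)-\Phi(p)\big),\qquad\sigma:=1-\frac{\eps(1+\eps)}{1-\eps}.
\end{equation}

Let $p^1=w$. For $t=1,\dots,T$, let $(y^t,q^t)$ be the output of a concave pass at prices $p^t$, and set $p^{t+1}=\sigma q^t$. Let $\bar y$ be the average of $y^1,\dots,y^T$. Averaging \eqref{eq:onepass} and using concavity,
\[
F(x^++\bar y)\ge(1-\eps)\OPT+\frac{1-\eps}{\beta}\big(\Phi(p^{T+1})-\Phi(w)\big).
\]
Since $\sigma\ge e^{-\eps(1+4\eps)}$, we have $p_j^{T+1}\ge w_je^{\beta(L_j(\bar y)-1-4\eps)}$. So the term with $p^{T+1}$ is at least $\Pen(\bar y)$, while the term with $w$ costs at most $\eps\OPT$.
\end{proof}

Take the certificate $(x,w)$ from Lemma~\ref{lem:boot}, and apply Lemma~\ref{lem:concave} with $T=\eps^{-6}$ and $\beta=\eps^{-5}$. Lemma~\ref{lem:trim} then gives a feasible allocation of welfare $(1-O(\eps))\OPT$, which is the ratio in Theorem~\ref{thm:div}.

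Without diminishing returns we cannot bootstrap, but logarithmically many passes suffice.

\begin{proposition}\label{prop:concave}
For divisible items and arbitrarily correlated monotone concave valuations, there is a $(1-\eps)$-approximation that runs in time $\exp(\poly(\log N,1/\eps))$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:concave} with $x=0$, $w_j=N^{-2}$, and $\beta=\eps^{-1}\lceil10\ln(N/\eps)\rceil$. Let $B$ be the event that some load of $\bar y$ exceeds $1+5\eps$. Then $\Pen(\bar y)\ge n\Pr[B]$. Give player $i$ the bundle $(h\one+\bar y_i)/(1+6\eps)$, reduced to the remaining supply if necessary. A reduction occurs only on $B$, where it loses at most $n$. The welfare is thus at least $(1-2\eps)\OPT/(1+6\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indiv}}\label{sec:indiv}

Replace each set function by its multilinear extension, the expected value of a set that contains each item $j$ independently with probability $x_j$. This extension is monotone and DR-submodular, and the replacement does not decrease $\OPT$.

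A feasible fractional allocation can be rounded online without loss. Each item draws an independent uniform threshold in $[0,1]$, and goes to the player at whom its cumulative load first exceeds the threshold. Given the scenario, player $i$ receives the items independently with probabilities $x_{ij}$. So it suffices to treat divisible items with DR-submodular valuations that need not be concave.

Let $(x^0,q^0)=(x,w)$ be the certificate from Lemma~\ref{lem:boot}. With $T=\eps^{-6}$ and $\beta=\eps^{-5}$, define
\[
(x^t,q^t)=\text{Greedy-Pass}\big(x^{t-1},\,(1-\eps)q^{t-1},\,\beta\big),\qquad t=1,\dots,T .
\]
Let $c=(1-2\eps)/\beta\le\eps$, and consider the potential $\Psi_t=F(x^t)-c\,\Phi(q^t)$. Lemma~\ref{lem:pass} and Lemma~\ref{lem:dual} give, respectively,
\[
\Psi_t-\Psi_{t-1}\ge c\eps\,\Phi(q^{t-1}),\qquad\OPT-\Psi_{t-1}\le(1+2\eps)\,\Phi(q^{t-1}).
\]
Thus $\OPT-\Psi_t\le\big(1-\frac{c\eps}{1+2\eps}\big)(\OPT-\Psi_{t-1})$. Since $c\eps T=1-2\eps$ and $\Psi_0\ge-\eps\OPT$,
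\[
\Psi_T\ge\big(1-(1+\eps)e^{-(1-4\eps)}\big)\OPT=\big(1-1/e-O(\eps)\big)\OPT .
\]
Let $y=x^T-x$. Then $q^T_j=w_j(1-\eps)^Te^{\beta L_j(y)}\ge w_je^{\beta(L_j(y)-1-4\eps)}$, so $c\,\Phi(q^T)\ge\Pen(y)$. By monotonicity, $F(x^++y)-\Pen(y)\ge\Psi_T$. Lemma~\ref{lem:trim} now gives the ratio in Theorem~\ref{thm:indiv}.

\subsection{Implementation by Sampling}\label{sec:sampling}

Each algorithm above is a sequence of passes. The first has constant input prices, and each later one takes a fixed multiple of the previous output prices.

\medskip\noindent\textbf{Range of the prices.}
We bound a number $\Gamma$ such that the prices of a pass lie in $[1/\Gamma,\Gamma]$. By \eqref{eq:growth}, bootstrapping step $r$ multiplies prices by a factor in $[1/(8\alpha_r),3]$. As $\prod_r8\alpha_r\le(8\alpha_0)^2$, we can take $\Gamma=(N/\eps)^{O(1)}$ during bootstrapping.

In the $T$ later passes, no price falls below $a:=e^{-2\beta}\min\{1,\min w\}$. A greedy pass multiplies prices by at most $3/(ha)$, because marginal values are at most $1/h$. A concave pass multiplies them by at most $1+n/a$, because comparison with $y_i=0$ shows $C_i(y_i)\le2$. So for these passes $\Gamma=N^{\poly(1/\eps)}$ in Theorems~\ref{thm:div} and~\ref{thm:indiv}, and $\Gamma=\exp(\poly(\log N,1/\eps))$ in Proposition~\ref{prop:concave}.

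\medskip\noindent\textbf{Recursive evaluation.}
To run a pass along a path, we first run the earlier passes along it. At each node of the path we sample $S$ continuations, run the earlier passes along each of them, and average the resulting input prices. By Hoeffding's inequality, $S=\poly(N,\Gamma,1/\eps)\log(1/\eta)$ samples estimate all $\E_i[p_j]$ to the required relative accuracy, except with probability $\eta$. The same number of samples suffices for a marginal value of a multilinear extension. The concave maximization takes polynomial time by the ellipsoid method \cite{GLS88}.

Each pass therefore multiplies the running time by $\poly(N,\Gamma,1/\eps,\log(1/\eta))$. With $\log(1/\eta)=\poly(N/\eps)$, the total in Theorems~\ref{thm:div} and~\ref{thm:indiv} is
\[
(N/\eps)^{O(\log^*(N/\eps))}\cdot N^{\poly(1/\eps)}=N^{O(\log^*N)+\poly(1/\eps)}.
\]
The same product gives the times in Propositions~\ref{prop:poly} and~\ref{prop:concave}.

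\medskip\noindent\textbf{Correctness.}
Give each pair of a node and a pass its own randomness, generated on first use and then stored. Consider an ideal execution on the whole tree in which every inaccurate estimate is replaced by the exact value. For each outcome of the randomness, it defines allocations and price functions to which our analysis applies.

Whether an estimate of pass $r$ at a given node is needed depends only on the realized scenario and on the continuations sampled for later passes. Given these and the randomness of the earlier passes, each estimate is inaccurate with probability at most $\eta$. By a union bound, for our choice of $\eta$ the real and ideal executions agree on the realized scenario except with probability $\eps/N^2$. We make the real execution stop if it exceeds its time bound or the supply. The expected loss is at most $n\eps/N^2\le\eps\OPT$, and a smaller $\eta$ reduces it to $\OPT/N$ for Proposition~\ref{prop:poly}. This completes the proofs of Theorems~\ref{thm:div} and~\ref{thm:indiv} and of both propositions. \qed

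\section{Hardness}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. We build a \emph{good} and a \emph{bad} instance on the same scenario tree, whose optima differ by a factor $\Omega(G/d)$. We then show that $N^{d/4}$ calls cannot tell them apart.

Let $\theta=1/(3G)$ and $u_d=G$. For $\ell=d-1,\dots,0$, let
\[
K_\ell:=2d\,(6G\,u_{\ell+1})^d,\qquad u_\ell:=2^{K_\ell},
\]
and put $K=K_0$ and $M=u_0$. For $u\ge G\ge\max\{d^2,2^{10}\}$ we have $2d(6Gu)^d\le(12u^2)^d\le2^u$. Hence $\log\log u_\ell\le u_{\ell+1}$, and the choice of $G$ gives
\begin{equation}\label{eq:small}
d\le G\le K\le M\le\log N .
\end{equation}
The hypothesis of the theorem forces $N$ to be large enough for all estimates below.

\subsection{The Process for One Item}

An item goes through $K$ independent steps. Each step has an \emph{outcome} $g\in\{0,\dots,d\}$ with $\Pr[g\ge\ell]=2^{-\ell}$. It also has a \emph{notice} $\lambda=\min\{g,\gamma\}$, where $\gamma$ is an independent nonnegative integer with $\Pr[\gamma\ge\ell]=\theta^\ell$. The notice becomes known first, then the item may be allocated, and then the outcome becomes known. A notice is thus an advance lower bound on the outcome. The outcome says little about it: for $\ell<d$,
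\begin{equation}\label{eq:post}
\Pr[\lambda>\ell\mid\lambda\ge\ell,\ g]\le\theta .
\end{equation}

The item carries \emph{scales} $s_0,\dots,s_{d-1}$, initially $1$. At the end of a step, $s_\ell$ is multiplied by
\[
1/u_{\ell+1}\ \text{ if }g>\ell,\qquad 2-1/u_{\ell+1}\ \text{ if }g=\ell,\qquad1\ \text{ if }g<\ell .
\]
Given $g\ge\ell$, the first two cases are equally likely, so the multiplier of $s_\ell$ has mean $1$. By induction on $\ell$, each product $X^\ell:=s_0\cdots s_\ell$ is a martingale of mean $1$. We write $X^\ell_k$ for its value after $k$ steps. The \emph{weights} of the item in a step are computed from the scales at the start of that step:
\[
z^0:=s_0,\qquad z^\ell:=z^{\ell-1}\min\{1,s_\ell/u_\ell\}\quad(1\le\ell<d),\qquad z^d:=z^{d-1}.
\]
Note that $M\ge z^0\ge z^1\ge\dots\ge z^d$.

\begin{lemma}\label{lem:item}
\begin{enumerate}
\item[(i)] In a step with notice $\ell<d$, the weight $z^\ell$ is at most the expectation of $X^\ell_K$ given the past and the notice.
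\item[(ii)] Let $\tau$ be the first step with notice $d$, and let $\mu_k=\E[z^d_k\cdot\one\{\tau=k\}]$, where $z_k^d$ is the weight in step $k$. Then $G/2\le\sum_{k\le K}\mu_k\le G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In step $k$ we have $z^\ell\le X^\ell_{k-1}/(u_1\cdots u_\ell)$. Given $\lambda=\ell$, the scales $s_0,\dots,s_{\ell-1}$ are divided by $u_1,\dots,u_\ell$. Also $g=\ell$ has conditional probability $1/(2-\theta)\ge1/2$, so the multiplier of $s_\ell$ has mean at least $1$. Thus the conditional mean of $X_k^\ell$, and hence of $X^\ell_K$, is at least $z^\ell$.

(ii) Write $X=X^{d-1}$. Step $\tau$ has outcome $d$, so $X_\tau=X_{\tau-1}/(u_1\cdots u_d)$. Hence $z^d_\tau\le G X_\tau$, with equality if $s_\ell\le u_\ell$ for all $1\le\ell<d$ at the start of that step. Optional stopping gives the upper bound.

For the lower bound, reweight the law of each step by its multiplier for $X$. The steps remain independent and identically distributed, and we may extend their sequence indefinitely. Under the new law, $g\ge\ell$ has probability $\prod_{i=1}^{\ell}(2u_i)^{-1}$, and $\gamma$ is unaffected. So a step with $g\ge\ell$ has notice $d$ with probability
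\[
\theta^d\prod_{i=\ell+1}^d(2u_i)^{-1}\ge(6G\,u_{\ell+1})^{-d}=2d/K_\ell .
\]
Let $B$ be the event that, for every $\ell<d$, at most $K_\ell$ of the first $\tau$ steps have $g\ge\ell$. By Markov's inequality and a union bound, $B$ has probability at least $1/2$ under the new law. On $B$ we have $\tau\le K$ and $s_\ell\le2^{K_\ell}=u_\ell$. Since $B$ is determined by the first $\tau$ steps, its probability under the new law is $\E[X_\tau\one_B]$. Therefore $\sum_k\mu_k\ge G\,\E[X_\tau\one_B]\ge G/2$.
\end{proof}

\subsection{The Two Instances}

Let $b$ be a prime in $[\sqrt N/2,\sqrt N]$. The items are the $m=b^2$ points of the affine plane $\mathbb F_b^2$. Choose $K$ parallel classes of lines. There is one player for each of their $n=Kb\le N$ lines, and the players arrive class by class. Each player values only the $b$ items on its line, so two players share at most one item.

The items follow independent copies of the process above. Step $k$ of an item takes place at the player of class $k$ whose line contains it. A node of depth $i$ records the notices of players $1,\dots,i$ and the outcomes of players $1,\dots,i-1$. To sample a child, we draw the outcomes of the current player's items given their notices, and we draw fresh notices for the next player's items.

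Consider a node whose player is in class $k$. Let $\lambda_j$ and $z^\ell_j$ be the notice and weights of item $j$ on its line. Define the cap $c:=b(\mu_k+1/K)$ and the linear functions
\[
a_\ell(x):=\sum_{j:\,\lambda_j\ge\ell}z^\ell_jx_j,\qquad r_\ell(x):=\sum_{j:\,\lambda_j=\ell}z^\ell_jx_j .
\]
Let $f_d=a_d$ in the good instance and $f_d=0$ in the bad one. In both, the valuation $V$ is given by
\begin{equation}\label{eq:val}
f_\ell:=\min\big\{a_\ell,\ c/G+r_\ell+f_{\ell+1}\big\}\quad(\ell<d),\qquad V:=\min\{c,f_0\}.
\end{equation}

\begin{lemma}\label{lem:valid}
The valuation $V$ is monotone, concave, and DR-submodular, with $V(0)=0$. In particular, its restriction to $\{0,1\}^m$ is submodular.
\end{lemma}
\begin{proof}
Only DR-submodularity needs an argument. For a concave function it follows from lattice submodularity, $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$. We use the standard fact that $\min\{f,f'\}$ is lattice submodular if $f$ and $f'$ are and $f-f'$ is nondecreasing. Indeed, the only nontrivial case is covered by
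\[
f(x\wedge y)+f'(x\vee y)\le(f-f')(x\wedge y)+f'(x)+f'(y)\le f(x)+f'(y).
\]
We show by downward induction that $f_\ell$ is lattice submodular and $a_\ell-f_\ell$ is nondecreasing. This holds for $\ell=d$. For $\ell<d$, the function $a_\ell-r_\ell-a_{\ell+1}$ has nonnegative coefficients, so $a_\ell-r_\ell-f_{\ell+1}$ is nondecreasing. Both statements follow for $\ell$. One more use of the fact handles the cap.
\end{proof}

\begin{lemma}\label{lem:gap}
In the good instance, an integral policy has welfare at least $Gm/4$. In the bad instance, every fractional policy has welfare at most $3dm$.
\end{lemma}
\begin{proof}
In the good instance, $f_\ell\ge a_d$ for all $\ell$, so $V\ge\min\{c,a_d\}$. Allocate each item at its first step with notice $d$. For a player of class $k$, the value of $a_d$ is a sum of $b$ independent variables in $[0,M]$, with total mean $b\mu_k\le c$. So the cap loses at most the standard deviation, which is at most $M\sqrt b$. By Lemma~\ref{lem:item}(ii) and \eqref{eq:small}, the welfare is at least $Gm/2-KMb^{3/2}\ge Gm/4$.

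In the bad instance, $V\le dc/G+\sum_{\ell<d}r_\ell$. By Lemma~\ref{lem:item}(ii), the caps of all players sum to at most $(G+1)m$. So the first term contributes at most $2dm$. Fix $\ell<d$ and an item $j$, and let $w_j$ be the final value $X^\ell_K$ for that item. By Lemma~\ref{lem:item}(i) and \eqref{eq:tower}, the item contributes at most $\E[w_jL_j(x)]\le1$ to the terms $r_\ell$. Summing over $\ell$ and $j$ gives at most $dm$.
\end{proof}

Dividing all values by $(G+1)b$ turns the good instance into one of size $N$. We keep the unscaled values below.

\subsection{Answering Queries with Partial Information}

Split each transition of the tree into $2^N$ equally likely copies, and give the nodes distinct uniformly random names of $N^3$ bits. We count each real arrival as a sampling call and each allocated bundle as a value query. The number of calls, and the number of nodes seen, is then at most $Q:=3N^{d/4}$. Except with probability $2^{-N/2}$, no node is sampled twice and the algorithm never guesses an unseen name. We may therefore assume that each sampling call creates a fresh child whose name carries no information. The nodes created so far form the \emph{explored tree}.

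Given a set $O$ of explored nodes, the \emph{heavy child} of a node $\nu$ is a child whose subtree contains the most nodes of $O$. The \emph{light count} of $\nu$ is the number of nodes of $O$ in the subtrees of its other children. Let $t=N^{1/3}$, let $O_0$ be the set of all explored nodes, and let
\[
O_{\ell+1}:=\{\nu\in O_\ell:\ \text{the light count of $\nu$ with respect to $O_\ell$ is at least $t$}\}.
\]
The \emph{level} of $\nu$ is the largest $\ell$ with $\nu\in O_\ell$. Adding nodes to $O$ never decreases a light count, so levels can only rise as the algorithm proceeds.

\begin{claim}\label{cl:levels}
No node ever reaches level $d$.
\end{claim}
\begin{proof}
We use the usual heavy-path argument. Moving to a child other than the heavy one at least halves the number of nodes of $O_\ell$ in the subtree. So each node of $O_\ell$ is included in at most $\log Q$ light counts, and $|O_{\ell+1}|\le|O_\ell|(\log Q)/t$. Hence $|O_d|\le3N^{d/4}\big(N^{-1/3}\log^2N\big)^d<1$.
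\end{proof}

The \emph{level-$\ell$ data} of a node consist of the following, for each item $j$ on its line: the value $\min\{\lambda_j,\ell\}$, and the value $\min\{g,\ell+1\}$ for each earlier outcome $g$ of $j$ on the path to the node. These data determine the scales $s_0,\dots,s_\ell$ of those items. So they determine $a_0,\dots,a_\ell$ and $r_0,\dots,r_{\ell-1}$.

We define a \emph{surrogate oracle}. Whenever a node attains level $\ell$, it reveals that node's level-$\ell$ data. It answers a value query at a node of level $\ell$ by evaluating \eqref{eq:val} with $f_\ell$ replaced by $a_\ell$. This answer depends only on revealed data. By Claim~\ref{cl:levels}, it is the same in the good and bad instances.

\begin{lemma}\label{lem:hide}
Condition on any history of interaction with the surrogate oracle. With probability at least $1-\exp(-N^{1/3})$, its answer to the next value query is correct in both instances.
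\end{lemma}
\begin{proof}
Let the query be $x$, at a node $\nu$ of level $\ell<d$. Let $x'=x$ if $a_\ell(x)\le c$, and otherwise let $x'=cx/a_\ell(x)$. Then $x'$ is determined by the history and the query. It suffices to show that
\begin{equation}\label{eq:sparse}
a_\ell(x')-r_\ell(x')=\sum_{j:\,\lambda_j>\ell}z_j^\ell x'_j\le c/G .
\end{equation}
Indeed, \eqref{eq:sparse} gives $f_\ell(x)\ge f_\ell(x')=a_\ell(x')=\min\{c,a_\ell(x)\}$, and so $\min\{c,f_\ell(x)\}=\min\{c,a_\ell(x)\}$. By \eqref{eq:val}, $V(x)$ depends on $f_\ell(x)$ only through this minimum.

Group the randomness into \emph{blocks}, one for each node and each item on its line. A block consists of the item's notice at the node and its outcomes on the edges to the node's children. Distinct blocks are independent. Each revealed number is a function of one block, and the choice of what to reveal depends only on earlier revealed numbers and the algorithm's coins. So the blocks remain independent given the history, each conditioned on the numbers revealed about it.

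Consider the block of $\nu$ and an item $j$ with $\lambda_j\ge\ell$; the set of such items is known. The node $\nu$ itself has revealed only that $\lambda_j\ge\ell$. Any other information comes from a descendant $\nu'$ whose line contains $j$. If $\nu'$ has level $\ell'$, it reveals $\min\{g,\ell'+1\}$, where $g$ is the outcome on the edge from $\nu$ towards $\nu'$. For $\ell'<\ell$ this tells us nothing, because $g\ge\lambda_j\ge\ell$.

Call $j$ \emph{exposed} if it lies on the line of a node of $O_\ell$ in the subtree of a non-heavy child of $\nu$. There are fewer than $t$ such nodes, since $\nu\notin O_{\ell+1}$. Each shares at most one item with $\nu$. So the exposed items contribute at most $tM\le c/(3G)$ to \eqref{eq:sparse}, using $c\ge b/K$ and \eqref{eq:small}.

For an item that is not exposed, all further information concerns one outcome, the one on the edge to the heavy child. By \eqref{eq:post}, such items have $\lambda_j>\ell$ with conditional probability at most $\theta$, independently. Their contribution to \eqref{eq:sparse} has mean at most $\theta a_\ell(x')\le c/(3G)$, and it is a sum of at most $b$ variables in $[0,M]$. By Hoeffding's inequality, it exceeds $2c/(3G)$ with probability at most
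\[
\exp\big(-2b/(3GKM)^2\big)\le\exp(-N^{1/3}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We may assume that the algorithm respects the supply and its bound on calls on every input, by stopping it otherwise. Run it with the same randomness on the good instance, on the bad instance, and against the surrogate oracle. Apply Lemma~\ref{lem:hide} and take a union bound over the at most $Q$ queries. With probability at least $1-N^{-3}$, the three runs are identical, including the values of the allocated bundles.

The run on the bad instance is a randomized online policy, so its expected welfare is at most $3dm$ by Lemma~\ref{lem:gap}. Welfare never exceeds $(G+1)m\le N^2$. Hence the expected welfare on the good instance is at most $3dm+1\le4dm$, and this holds for some fixed choice of names. The optimum of that instance is at least $Gm/4$, so the ratio is at most $16d/G$. By Lemmas~\ref{lem:valid} and~\ref{lem:gap}, the argument applies to both divisible and indivisible items.

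Finally, take $d=\lfloor(\log^*N)/4\rfloor$. Then $G$ is at least a tower of twos of height $2d-O(1)$. So the hypothesis holds for large $N$, and $16d/G\to0$. \qed

\end{document}
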